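\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\sD}{\mathsf D}
\newcommand{\sR}{\mathsf R}
\newcommand{\sg}{\mathsf s}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[CSM classes of Richardson cells of width two]{Positivity of Chern-Schwartz-MacPherson classes of Richardson cells of width two}
\author{Claude}
\date{Autonomous unpublished manuscript}

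\begin{abstract}
Kumar conjectured that the Chern-Schwartz-MacPherson class of a Richardson cell is a non-negative combination of Schubert classes. We prove this for the open positroid varieties of width at most two, and hence for the Richardson cells in Grassmannians whose skew shape contains no $3\times 3$ square. In each classical Lie type we also prove it for all Richardson cells in the Schubert variety of complete flags satisfying $\C^j\subset F_{j+2}$. The proof is an induction on the rank. It relates Demazure-Lusztig operators to the effective cone of $G/B\times_{G/P_i}G/B$. The general conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a connected complex reductive group with opposite Borel subgroups $B,B^-$ and Weyl group $W$. The flag manifold $X=G/B$ is stratified by the Schubert cells $X_v^\circ=BvB/B$, and also by the opposite cells $X^{u,\circ}=B^-uB/B$. The intersections $R_{u,v}^\circ=X^{u,\circ}\cap X_v^\circ$ are the \emph{Richardson cells}. Each has a Chern-Schwartz-MacPherson (CSM) class \cite{Mac}, which we expand in the classes of the Schubert varieties:
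\begin{equation}\label{E:kappa}
\csm(R_{u,v}^\circ)=\sum_{w\in W}\kappa_{u,v}^w\,[X_w].
\end{equation}
The coefficients with $\ell(w)=\ell(v)-\ell(u)$ are the Schubert structure constants, so they are non-negative. Kumar \cite{Kumar} conjectured that $\kappa_{u,v}^w\ge0$ for all $u,v,w$.

For Schubert cells the analogous positivity is a theorem. It was conjectured by Aluffi and Mihalcea \cite{AM09,AM16}, and proved by Huh \cite{Huh} for Grassmannians and by Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS} in general. Sch\"urmann, Simpson and Wang \cite{SSW} determined the signs in the expansion of $\csm(R_{u,v}^\circ)$ in the CSM classes of Schubert cells. Those signs alternate, so this does not decide the signs in \eqref{E:kappa}. The closest earlier work is by Fan, Guo and Xiong \cite{FGX}. They proved the weaker statement that $\csm(R_{u,v}^\circ)$ is monomial-positive in type A, and their Pieri rules give $\kappa_{u,v}^w\ge 0$ when $w$ is a Grassmannian permutation of hook shape. A few more shapes follow by combining Lee's action of the Fomin-Kirillov algebra on CSM classes \cite{Lee} with the formulae of \cite{MPP}.

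These cases of the conjecture restrict the permutation $w$. Here we treat families of cells, and prove positivity of \emph{all} their Schubert coefficients. We do not settle the conjecture in general; Remark \ref{rmk:limit} explains where the argument stops.

Our first result concerns the Grassmannian $\Gr(k,n)$. For $S\in\Gr(k,n)$ and $I\subset\{1,\dots,n\}$, let $\rk_S(I)$ be the dimension of the projection of $S$ to $\C^I$. The \emph{width} of $S$ is
\[
\max_{1\le j\le n}\bigl(\rk_S\{1,\dots,j\}+\rk_S\{j+1,\dots,n\}-k\bigr).
\]
It is constant on each open positroid variety \cite{KLS}. These varieties are isomorphic projections of Richardson cells, and the Schubert coefficients of their CSM classes are among the $\kappa_{u,v}^w$.

\begin{thm}[Theorem \ref{thm:positroid}, Corollary \ref{cor:skew}]\label{thm:main1}
For any $k$ and $n$, an open positroid variety in $\Gr(k,n)$ of width at most two has a Schubert positive CSM class. In particular, this holds for the Richardson cell in $\Gr(k,n)$ of any skew shape which contains no $3\times3$ square.
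\end{thm}

The second result is about complete flags. Let $G$ be $\GL_n$, $\mathrm{Sp}_{2n}$, $\mathrm{SO}_{2n+1}$ or $\mathrm{SO}_{2n}$, so that $X$ parametrizes (isotropic) flags $F_1\subset\dots\subset F_n$. Consider the Schubert variety
\[
\Omega_n=\{F_\bullet\in X:\ \langle e_1,\dots,e_j\rangle\subset F_{j+2}\ \text{ for } 1\le j\le n-2\}.
\]

\begin{thm}[Theorem \ref{thm:flags}]\label{thm:main2}
In each classical type, Kumar's conjecture holds for every Richardson cell contained in $\Omega_n$.
\end{thm}

We outline the proof for $\GL_n$. The number $\kappa_{u,v}^w$ is a matrix entry of multiplication by the Schubert class $\sigma_w$, in a basis of $H^*(X)$ which is permuted by the Demazure-Lusztig operators $\cT_i$. Suppose that $u(a)=v(b)=1$, and erase the value $1$ from both permutations. The same number then becomes a matrix entry of an operator $\sD_{ba}(\sigma_w)$ on the cohomology of a smaller flag manifold. For $b-a\le 1$ this operator is multiplication by an effective class. For $b=a+2$ it is in general not a multiplication operator, but we show that
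\begin{equation}\label{E:intro}
\sD_{a+2,a}(\sigma_w)=f_1\,\cT_a+\cT_a\,f_2+f_3
\end{equation}
with $f_1,f_2,f_3$ Schubert positive. The reason is that the operator comes from an effective class on the variety of pairs of flags which differ only in dimension $a$. A Borel subgroup has finitely many orbits on this variety, and their closures are of three kinds, one for each term of \eqref{E:intro}. Since $\cT_a$ only permutes the basis, \eqref{E:intro} writes $\kappa_{u,v}^w$ as a sum of coefficients of smaller rank. The hypotheses of both theorems are preserved by this recursion.

\section{Preliminaries}

\subsection{Flag manifolds}
Cohomology has rational coefficients, and on a smooth projective variety we identify it with homology. A class is \emph{effective} if it is a non-negative integer combination of classes of subvarieties.

Let $R$ be the root system of $G$, with simple roots $\alpha_i$, simple reflections $s_i$ and longest element $w_0\in W$. We identify a weight $\lambda$ with the class $c_1(G\times^B\C_{-\lambda})$. These classes generate $H^*(X)$, and the action of $W$ on weights induces an action on $H^*(X)$. Let $\pi_i:X\to G/P_i$ be the projection for the minimal parabolic subgroup $P_i$. The operator $\partial_i=\pi_i^*\pi_{i*}$ is induced by the divided difference $(1-s_i)/\alpha_i$ on polynomials.

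The Schubert varieties $X_w$ and $X^w$ are the closures of $X_w^\circ$ and $X^{w,\circ}$. The classes $\sigma_w=[X^w]$ are Poincar\'e dual to the classes $[X_w]$, and $\partial_i\sigma_w=0$ if $ws_i>w$. For a parabolic subgroup $P\supset B$, let $W^P$ be the set of minimal representatives of $W/W_P$. Let $\cS^P$ be the set of non-negative integer combinations of the $\sigma_w$ with $w\in W^P$. We need two standard facts about cycles.

\begin{thm}\label{thm:cycles}
(a) \cite{Kleiman} Let $\varphi:Y\to G/P$ be a morphism from a smooth projective variety. If $f\in H^*(G/P)$ and $\zeta\in H^*(Y)$ are effective, then $\varphi^*(f)\cdot\zeta$ is effective.

(b) \cite{Hir,FMSS} Let a connected solvable linear algebraic group act on a projective variety. Then every effective cycle is rationally equivalent to an effective cycle whose components are stable under the group.
\end{thm}

By (b), $\cS^P$ consists of the pull-backs to $X$ of the effective classes on $G/P$.

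\subsection{CSM classes and Demazure-Lusztig operators}
MacPherson's transformation \cite{Mac} maps constructible functions to homology classes. It is additive, it commutes with proper push-forward, and on a smooth variety $Y$ it takes the constant function $1$ to $c(TY)\cap[Y]$. The CSM class of a constructible set is the image of its indicator function. Define the Segre-MacPherson classes and the (dual) Demazure-Lusztig operators by
\[
\sg_u=\frac{\csm(X^{u,\circ})}{c(TX)},\qquad \cT_i=\partial_i+s_i .
\]

\begin{thm}\label{thm:known}
For all $u,v\in W$ the following hold.

(a) $\int_X\sg_u\cdot\csm(X_v^\circ)=\delta_{u,v}$.

(b) $\csm(R_{u,v}^\circ)=\sg_u\cdot\csm(X_v^\circ)$.

(c) $\cT_i\,\sg_u=\sg_{us_i}$.
\end{thm}

Part (a) is proved in \cite{AMSS}. Part (b) is Sch\"urmann's formula for transverse intersections \cite{Sch}; see also \cite{Kumar}. Part (c) is \cite[Cor.~4.2]{MNS}, and is dual to the recursion of \cite{AM16}.

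By (a), the classes $\sg_u$ form a basis of $H^*(X)$. For $A\in\End H^*(X)$, let $\langle A\rangle_{u,v}$ be the coefficient of $\sg_v$ in $A(\sg_u)$. A cohomology class is regarded as the operator of multiplication by that class, and juxtaposition means composition. Parts (a) and (b) give
\begin{equation}\label{E:entry}
\kappa_{u,v}^w=\langle\sigma_w\rangle_{u,v}.
\end{equation}
Part (c) gives
\begin{equation}\label{E:move}
\langle A\,\cT_i\rangle_{u,v}=\langle A\rangle_{us_i,v},\qquad
\langle \cT_i\,A\rangle_{u,v}=\langle A\rangle_{u,vs_i}.
\end{equation}
The Leibniz rule for $\partial_i$ shows that, for $f\in H^*(X)$,
\begin{equation}\label{E:cross}
\cT_i\,f=s_i(f)\,\cT_i+\partial_i(f).
\end{equation}

Part (b) of the next lemma is the Chevalley formula of \cite{Su,AMSS}; see also \cite{Lee}. We include a proof in order to fix the signs.

\begin{lem}\label{lem:basic}
(a) If $\partial_i(f)=0$, then $f$ commutes with $\cT_i$, and $\langle f\rangle_{u,v}=\langle f\rangle_{us_i,vs_i}$.

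(b) For any weight $\lambda$,
\[
\lambda\cdot\sg_u=\sum_{\beta>0,\ u(\beta)>0}\langle\lambda,\beta^\vee\rangle\,\sg_{us_\beta}.
\]
\end{lem}

\begin{proof}
In (a) we have $s_i(f)=f-\alpha_i\partial_i(f)=f$, so the claims follow from \eqref{E:cross} and \eqref{E:move}.

For (b), let $C_\lambda$ be the operator defined by the right hand side. It may be rewritten as
\[
C_\lambda(\sg_u)=\frac14\sum_{\beta\in R}\bigl(\operatorname{sgn}\beta+\operatorname{sgn}u(\beta)\bigr)\langle\lambda,\beta^\vee\rangle\,\sg_{us_\beta}.
\]
Replacing $\beta$ by $s_i(\beta)$ in the formula for $C_{s_i(\lambda)}(\sg_{us_i})$, we obtain
\[
(\cT_iC_\lambda-C_{s_i(\lambda)}\cT_i)(\sg_u)
=\frac14\sum_{\beta\in R}\bigl(\operatorname{sgn}\beta-\operatorname{sgn}s_i(\beta)\bigr)\langle\lambda,\beta^\vee\rangle\,\sg_{us_\beta s_i}
=\langle\lambda,\alpha_i^\vee\rangle\,\sg_u .
\]
By \eqref{E:cross}, the operators $N_\lambda=C_\lambda-\lambda$ satisfy $\cT_iN_\lambda=N_{s_i(\lambda)}\cT_i$. All of them kill the point class $\sg_{w_0}$. By Theorem \ref{thm:known}(c) they kill every $\sg_u$.
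\end{proof}

\section{Effective classes and Demazure-Lusztig operators}
In this section we attach an operator on $H^*(X)$ to each class on a variety of pairs of flags, and we describe the operators which come from effective classes.

Fix a simple root $\alpha_i$. Let $\Gamma=X\times_{G/P_i}X$, and let $\Delta\subset\Gamma$ be the diagonal. By the Leray-Hirsch theorem, $H^*(\Gamma)=H^*(X)\otimes_{H^*(G/P_i)}H^*(X)$. By Lemma \ref{lem:basic}(a), $\cT_i$ commutes with $H^*(G/P_i)$. Hence there is a well defined linear map
\[
\theta:H^*(\Gamma)\to\End H^*(X),\qquad \theta(f\otimes g)=f\,\cT_i\,g .
\]

\begin{lem}\label{lem:diag}
We have $[\Delta]=\frac12(\alpha_i\otimes1+1\otimes\alpha_i)$, and $\theta\bigl((f\otimes1)[\Delta]\bigr)=f$ for all $f\in H^*(X)$.
\end{lem}

\begin{proof}
Write $X=\bP(\mathcal E)$ for a rank two bundle $\mathcal E$ on $G/P_i$, and let $h=c_1(\mathcal O(1))$. The relative tangent bundle has first Chern class $\alpha_i=2h+c_1(\mathcal E)$. The diagonal is the zero scheme of the map $\pr_2^*\mathcal O(-1)\to\pr_1^*(\mathcal E/\mathcal O(-1))$. Its class is therefore $h\otimes1+1\otimes h+c_1(\mathcal E)$, which proves the first claim. The second follows since $\alpha_i\cT_i+\cT_i\alpha_i=2$ by \eqref{E:cross}.
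\end{proof}

Let $P\supset B$ be a parabolic subgroup such that the simple roots of $W_P$ are orthogonal to $\alpha_i$; for instance, $P=B$. Let $Q$ be generated by $P$ and $P_i$. Then $G/P\to G/Q$ is a $\bP^1$-bundle, and $\pi_i$ is its pull-back along $G/P_i\to G/Q$. Put $\Gamma^P=G/P\times_{G/Q}G/P$. The natural map $\Gamma\to\Gamma^P$ is smooth, and $\Delta$ is the preimage of the diagonal.

\begin{prop}\label{prop:cone}
Let $\xi\in H^*(\Gamma)$ be the pull-back of an effective class on $\Gamma^P$. Then there are $f_1,f_2,f_3\in\cS^P$ such that
\[
\theta(\xi)=f_1\,\cT_i+\cT_i\,f_2+f_3 .
\]
\end{prop}

\begin{proof}
We list the $B^-$-orbits on $\Gamma^P$. Let $C\subset G/Q$ be a $B^-$-orbit, with torus fixed point $wQ$. The stabilizer of $wQ$ in $B^-$ is solvable. It contains the maximal torus and one of the root subgroups for $\pm w(\alpha_i)$. It therefore acts on the fibre $\bP^1$ of $G/P\to G/Q$ as the group of all affine transformations of $\C=\bP^1\setminus\{\infty\}$.

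Thus the preimage of $C$ in $G/P$ consists of two opposite Schubert cells: a section $C_0$ and its complement $C_1$. The affine group has five orbits on $\bP^1\times\bP^1$, namely
\[
\{(p,q)\in\C^2:p\ne q\},\quad \{\infty\}\times\C,\quad \C\times\{\infty\},\quad \{(p,p):p\in\C\},\quad\{(\infty,\infty)\}.
\]
So $B^-$ has five orbits on $\Gamma^P$ over $C$. The closures of the first three are
\[
\pr_1^{-1}(\overline{C_1}),\qquad \pr_1^{-1}(\overline{C_0}),\qquad \pr_2^{-1}(\overline{C_0}).
\]
The closures of the last two are the diagonal copies of $\overline{C_1}$ and $\overline{C_0}$.

There are finitely many orbits, so every irreducible $B^-$-stable subvariety of $\Gamma^P$ is one of these closures. By Theorem \ref{thm:cycles}(b),
\[
\xi=f_1\otimes1+1\otimes f_2+(f_3\otimes1)[\Delta]
\]
with $f_1,f_2,f_3\in\cS^P$. Now apply $\theta$ and Lemma \ref{lem:diag}.
\end{proof}

\section{Deletion operators}

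\subsection{Classical groups}
Fix one of the series $G_n=\GL_n$, $\mathrm{Sp}_{2n}$, $\mathrm{SO}_{2n+1}$, $\mathrm{SO}_{2n}$. In this section $n\ge2$ in type A, and $n\ge3$ otherwise. The standard representation $V_n$ has a basis $e_1,\dots,e_n$ in type A. In the other types these vectors span a maximal isotropic subspace, and the basis also contains dual vectors $e_{-1},\dots,e_{-n}$, together with $e_0$ in type B. The group $B$ stabilizes the flag of subspaces $\langle e_1,\dots,e_j\rangle$.

The flag manifold $X(n)$ parametrizes flags $F_1\subset\dots\subset F_n$ in $V_n$ with $\dim F_j=j$. Outside type A the flags are isotropic, and in type D the subspace $F_n$ lies in the family of $\langle e_1,\dots,e_n\rangle$. We set $F_0=0$. Let $x_j$ be the weight of $e_j$. As a cohomology class, $x_j=-c_1(F_j/F_{j-1})$, and $H^*(X(n))$ is a quotient of $\Q[x_1,\dots,x_n]$. For $i<n$ we have $\alpha_i=x_i-x_{i+1}$, and $\pi_i$ forgets $F_i$. The Weyl group $W_n$ is a group of (signed) permutations. We identify $V_{n-1}$ with the span of the basis vectors other than $e_{\pm1}$.

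We write $\cS_n$ for the set of effective classes on $X(n)$. In type A, for $0\le k\le l\le n$, let $\cS_n[k,l]$ be the set of non-negative integer combinations of those $\sigma_w$ for which all descents of $w$ lie in $[k,l]$. This is $\cS^P$ for the manifold $G/P$ of partial flags $F_k\subset F_{k+1}\subset\dots\subset F_l$.

\subsection{Definition and first properties}
Let $1\le a\le n$, and let $u\in W_n$ satisfy $u(a)=1$. Erase the entry $1$ from the word $u(1)\cdots u(n)$, and lower the absolute value of each remaining entry by one. We denote the result by $\bar u\in W_{n-1}$. For fixed $a$, the map $u\mapsto\bar u$ is a bijection onto $W_{n-1}$. Hence for $f\in H^*(X(n))$ and $1\le a,b\le n$ we may define $\sD_{ba}(f)\in\End H^*(X(n-1))$ by
\begin{equation}\label{E:defD}
\langle\sD_{ba}(f)\rangle_{\bar u,\bar v}=\langle f\rangle_{u,v}\qquad\text{whenever } u(a)=v(b)=1 .
\end{equation}
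For a polynomial $f$, put $\sR_a(f)=f(x_1,\dots,x_{a-1},0,x_a,\dots,x_{n-1})$.

\begin{lem}\label{lem:blocks}
(a) Suppose that $v(b)=1$ with $1\le b\le n$, and that $\langle f\rangle_{u,v}\neq0$. Then $u(a)=1$ for some $1\le a\le b$. Consequently $\sD_{ba}=0$ for $a>b$, and
\[
\sD_{ba}(fg)=\sum_{c=a}^b\sD_{bc}(f)\,\sD_{ca}(g).
\]

(b) $\sD_{aa}(f)=\sR_a(f)$.

(c) Let $a<b$. Then $\sD_{ba}(x_p)=0$ for $p\ne a,b$, and $\sD_{ba}(x_b)=-\sD_{ba}(x_a)$. Moreover, $\sD_{a+1,a}(x_a)=1$ and $\sD_{a+2,a}(x_a)=\cT_a$.

(d) Let $a\le b$, and let $g$ be a polynomial which is symmetric in $x_a,\dots,x_b$. Then $\sD_{ba}(gf)=\sR_a(g)\,\sD_{ba}(f)$.
\end{lem}

\begin{proof}
For each root $\beta$ in the sum of Lemma \ref{lem:basic}(b) we have
\[
(us_\beta)^{-1}(x_1)=u^{-1}(x_1)-\langle x_1,u(\beta)^\vee\rangle\,\beta .
\]
The pairing is non-negative, because $x_1$ is dominant. Since $f$ is a polynomial in the weights, the condition $\langle f\rangle_{u,v}\ne0$ forces $u^{-1}(x_1)-x_b$ to be a non-negative combination of positive roots. The only weights $\pm x_p$ which can occur as $u^{-1}(x_1)$ are then $x_1,\dots,x_b$. This proves the first claim in (a). The product formula follows from $\langle fg\rangle_{u,v}=\sum_z\langle g\rangle_{u,z}\langle f\rangle_{z,v}$.

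Let $u(a)=1$. The element $us_\beta$ has the entry $1$ in position $a$ exactly when $\beta$ is orthogonal to $x_a$. The map $\sR_a$ identifies these roots with the roots of $G_{n-1}$, and it preserves their signs. Furthermore, $u(\beta)$ and $\bar u(\sR_a\beta)$ have the same sign. Comparing the Chevalley formulae for $G_n$ and $G_{n-1}$ gives (b) for linear $f$. By (a), both sides of (b) are multiplicative, so (b) holds for all $f$.

For $b>a$, the element $us_\beta$ has the entry $1$ in position $b$ only for the positive root $\beta=x_a-x_b$. This root always occurs in the Chevalley formula, since $u(\beta)$ has the form $x_1\pm x_j$. The element $\overline{us_\beta}$ equals $\bar u$ if $b=a+1$, and it equals $\bar us_a$ if $b=a+2$. This proves (c).

For (d), let $a\le c<d\le b$. By Lemma \ref{lem:basic}(a), the entry $\langle g\rangle_{u,v}$ does not change when $u$ and $v$ are both multiplied on the right by the transposition $(c\ d)$. So each entry of $\sD_{dc}(g)$ is an entry of $\sD_{cd}(g)=0$. Since $\sR_b(g)=\sR_a(g)$, the claim follows from (a) and (b).
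\end{proof}

\subsection{Positivity of the deletion operators}
Part (a) of the next theorem concerns known operators. The substitutions $\sR_a$ were studied by Bergeron and Sottile \cite{BS}, and $\sD_{a+1,a}$ is the quasisymmetric divided difference $(\sR_{a+1}-\sR_a)/x_a$ of Nadeau, Spink and Tewari \cite{NST}. The new ingredient is part (b).

\begin{thm}\label{thm:delete}
Let $f\in\cS_n$ and $1\le a\le b\le n$.

(a) If $b\le a+1$, then $\sD_{ba}(f)$ is multiplication by a class $f_0\in\cS_{n-1}$.

(b) If $b=a+2$, then $\sD_{ba}(f)=f_1\cT_a+\cT_af_2+f_3$ with $f_1,f_2,f_3\in\cS_{n-1}$.

(c) In type A, assume that $f\in\cS_n[k,l]$ and $k<a\le b\le l$. Then the classes $f_j$ in (a) and (b) can be chosen in $\cS_{n-1}[k,l-1]$.
\end{thm}

\begin{proof}
Say that $F_\bullet\in X(n)$ \emph{lies over} $E_\bullet\in X(n-1)$ if
\begin{equation}\label{E:over}
F_j=E_j\ \text{ for } j<a,\qquad F_j=E_{j-1}\oplus\C e_1\ \text{ for } j\ge b .
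\end{equation}
In that case $F_b/F_{a-1}=(E_{b-1}/E_{a-1})\oplus\C$. Hence, on any family of such pairs, a polynomial $g$ which is symmetric in $x_a,\dots,x_b$ satisfies
\begin{equation}\label{E:sym}
g\ \text{evaluated on }F_\bullet\ =\ \sR_a(g)\ \text{evaluated on }E_\bullet .
\end{equation}

We start with (a). Let $Y$ be the variety of pairs satisfying \eqref{E:over}, with projections $\rho:Y\to X(n-1)$ and $\varphi:Y\to X(n)$. We claim that $\sD_{ba}(f)=\rho_*\varphi^*(f)$ for every $f$. If $b=a$, then $\rho$ is an isomorphism, and the claim is Lemma \ref{lem:blocks}(b). If $b=a+1$, then $\rho$ is a $\bP^1$-bundle. The polynomial ring is generated by $1$ and $x_a$ as a module over the polynomials symmetric in $x_a,x_{a+1}$. By Lemma \ref{lem:blocks}(d) and \eqref{E:sym}, it suffices to check the claim on these two generators, where both sides equal $0$ and $1$, respectively. For $f\in\cS_n$, the class $\rho_*\varphi^*(f)$ is effective by Theorem \ref{thm:cycles}(a).

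Now let $b=a+2$. Let $\Gamma$ be the variety of the previous section for the group $G_{n-1}$ and the root $\alpha_a$. Its points are the pairs of flags $(E'_\bullet,E_\bullet)$ with $E'_j=E_j$ for $j\neq a$. Put
\[
Y=\{(E'_\bullet,E_\bullet,F_\bullet)\in\Gamma\times X(n):\ F_\bullet\text{ lies over }E_\bullet,\ \ F_a\subset E'_a\oplus\C e_1\}.
\]
The projection $\rho:Y\to\Gamma$ is a tower of two $\bP^1$-bundles: one first chooses $F_a$, and then $F_{a+1}$. Let $\varphi:Y\to X(n)$ be the other projection, and let $y_1,y_2,y_3$ be the pull-backs of $x_a,x_{a+1},x_{a+2}$ under $\varphi$. The map of line bundles $E_a/E_{a-1}\to F_{a+2}/F_{a+1}$ is not identically zero on $Y$. Its zero scheme is an effective divisor $Z$, with class
\[
[Z]=1\otimes x_a-y_3 .
\]
Define $\xi(f)=\rho_*(\varphi^*(f)\cdot[Z])\in H^*(\Gamma)$. We claim that for every $f$,
\begin{equation}\label{E:key}
\sD_{a+2,a}(f)=\theta(\xi(f)).
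\end{equation}
The monomials $x_a^m$ and $x_a^mx_{a+2}$, for $m\ge0$, generate the polynomial ring as a module over the polynomials symmetric in $x_a,x_{a+1},x_{a+2}$. By Lemma \ref{lem:blocks}(d) and \eqref{E:sym}, it suffices to check \eqref{E:key} on these monomials.

We compute the left hand side first. By Lemma \ref{lem:blocks}, the map sending $f$ to the matrix $(\sD_{dc}(f))_{a\le d,c\le a+2}$ is multiplicative, and
\[
x_a\mapsto\begin{pmatrix}0&0&0\\1&x_a&0\\ \cT_a&0&x_a\end{pmatrix},\qquad
x_{a+2}\mapsto\begin{pmatrix}x_{a+1}&0&0\\0&x_{a+1}&0\\-\cT_a&-1&0\end{pmatrix}.
\]
For $m\ge1$, the first column of the matrix of $x_a^m$ has entries $0$, $x_a^{m-1}$, $x_a^{m-1}\cT_a$. This gives the middle row of the following table, in which $m\ge 1$:
\begin{equation}\label{E:table}
\begin{array}{c|cccc}
f&1&x_{a+2}&x_a^m&x_a^mx_{a+2}\\ \hline
\sD_{a+2,a}(f)&0&-\cT_a&x_a^{m-1}\cT_a&-x_a^{m-1}\\
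\xi(f)&0&-1\otimes 1&x_a^{m-1}\otimes1&-(x_a^{m-1}\otimes1)[\Delta]
\end{array}
\end{equation}

To obtain the last row, we push forward in two steps. The push-forward which forgets $F_{a+1}$ sends $1$, $y_3$, $y_3^2$ to $0$, $-1$, $-(y_2+y_3)$. Since $y_1+y_2+y_3=1\otimes(x_a+x_{a+1})$, it sends
\[
[Z]\mapsto1,\qquad y_3[Z]\mapsto 1\otimes x_{a+1}-y_1 .
\]
The push-forward which forgets $F_a$ sends $1$ to $0$, and $y_1^m$ to $x_a^{m-1}\otimes1$ for $m\ge1$. This gives the last row, because $[\Delta]=x_a\otimes1-1\otimes x_{a+1}$ by Lemma \ref{lem:diag}. The same lemma shows that $\theta$ maps the last row to the middle row, so \eqref{E:key} holds.

For $f\in\cS_n$, the class $\xi(f)$ is effective by Theorem \ref{thm:cycles}(a). Part (b) now follows from Proposition \ref{prop:cone} with $P=B$.

For (c), let $G_{n-1}/P$ be the manifold of partial flags $E_k\subset\dots\subset E_{l-1}$. By hypothesis, $k\le a-1$ and $b-1\le l-1$. The conditions \eqref{E:over} on $F_k,\dots,F_l$ involve only $E_k,\dots,E_{l-1}$. If $b=a+2$, the further conditions defining $Y$ and $Z$ involve only these subspaces and $E'_a$, and the simple roots of $W_P$ are orthogonal to $\alpha_a$. So both constructions can be made with partial flags, and the constructions above are their base changes. Since $f$ is pulled back from an effective class on the manifold of flags $F_k\subset\dots\subset F_l$, the classes $\rho_*\varphi^*(f)$ and $\xi(f)$ are pulled back from effective classes on $G_{n-1}/P$ and on $\Gamma^P$, respectively. In the second case we apply Proposition \ref{prop:cone} with this $P$.
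\end{proof}

\begin{example}\label{ex:small}
In type A, take $a=1$ and $\sigma_{321}=x_1^2x_2$. Write $x_2=(x_1+x_2+x_3)-x_1-x_3$. Then Lemma \ref{lem:blocks}(d) and \eqref{E:table} give
\[
\sD_{31}(x_1^2x_2)=(x_1+x_2)x_1\cT_1-x_1^2\cT_1+x_1=x_1x_2\,\cT_1+x_1 .
\]
Here $x_1x_2=\sigma_{231}$ and $x_1=\sigma_{213}$. The term $x_1$ has smaller degree. Such terms produce the components of the CSM class below the fundamental class.
\end{example}

\section{Positivity of CSM classes of Richardson cells}
We now iterate Theorem \ref{thm:delete}. In each application, the point is to keep the positions of the entry $1$ in $u$ and in $v$ at distance at most two.

\subsection{Permutations of width two}
Let $G=\GL_n$. For $u,v\in S_n$, $0\le k\le l\le n$ and $j\ge1$, put
\[
\omega_j(u,v;k,l)=\#\{i\le l: v(i)>j\}-\#\{i\le k: u(i)>j\}.
\]
These numbers depend only on the sets $\{u(1),\dots,u(k)\}$ and $\{v(1),\dots,v(l)\}$.

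\begin{thm}\label{thm:width}
Assume that $\omega_j(u,v;k,l)\le2$ for all $j\ge1$. Then $\kappa_{u,v}^w\ge0$ for every $w\in S_n$ whose descents lie in $[k,l]$.
\end{thm}

\begin{proof}
By \eqref{E:entry}, we must show that $\langle f\rangle_{u,v}\ge0$ for $f\in\cS_n[k,l]$. We use induction on $n$, the case $n=1$ being trivial. Let $a=u^{-1}(1)$ and $b=v^{-1}(1)$.

Let $z$ permute $\{1,\dots,k\}$ and $\{l+1,\dots,n\}$ separately, and fix the other indices. Replacing $(u,v)$ by $(uz,vz)$ does not change the numbers $\omega_j$. By Lemma \ref{lem:basic}(a), it does not change $\langle f\rangle_{u,v}$ either. We may therefore assume that $a=k$ if $a\le k$, and that $b=l+1$ if $b>l$. By Lemma \ref{lem:blocks}(a), we may also assume that $a\le b$.

Put
\[
k'=\#\{i\le k:u(i)>1\},\qquad l'=\#\{i\le l:v(i)>1\}.
\]
Our assumptions give $k'=\min(k,a-1)$ and $l'+1=\max(l,b)$. Thus $f\in\cS_n[k',l'+1]$ and $k'<a\le b\le l'+1$. In particular,
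\begin{equation}\label{E:gap}
b-a\le l'-k'=\omega_1(u,v;k,l)\le2 .
\end{equation}
Moreover $\omega_j(\bar u,\bar v;k',l')=\omega_{j+1}(u,v;k,l)$, so the induction hypothesis applies to $(\bar u,\bar v;k',l')$.

If $b\le a+1$, then Theorem \ref{thm:delete} gives $\langle f\rangle_{u,v}=\langle f_0\rangle_{\bar u,\bar v}$ with $f_0\in\cS_{n-1}[k',l']$, and we are done. If $b=a+2$, then Theorem \ref{thm:delete} and \eqref{E:move} give
\begin{equation}\label{E:rec}
\langle f\rangle_{u,v}=\langle f_1\rangle_{\bar us_a,\bar v}+\langle f_2\rangle_{\bar u,\bar vs_a}+\langle f_3\rangle_{\bar u,\bar v}
\end{equation}
with $f_1,f_2,f_3\in\cS_{n-1}[k',l']$. In this case equality holds throughout \eqref{E:gap}, so $a=k'+1$ and $a+1=l'$. Then $s_a$ preserves both $\{1,\dots,k'\}$ and $\{1,\dots,l'\}$. The three pairs on the right of \eqref{E:rec} therefore have the same numbers $\omega_j$, and each term is non-negative by induction.
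\end{proof}

\subsection{Positroid varieties and Grassmannian Richardson cells}
Let $\pi:X(n)\to\Gr(k,n)$ be the projection. We recall the following facts from \cite{KLS}. If $u\le v$ and $v$ has no descent other than $k$, then $\pi$ maps $R_{u,v}^\circ$ isomorphically onto its image $\Pi_{u,v}^\circ$. These images are the \emph{open positroid varieties}. They partition $\Gr(k,n)$, the closure of each is a union of others, and they are permuted by the cyclic shift of the coordinates.

\begin{thm}\label{thm:positroid}
Let $\Pi^\circ\subset\Gr(k,n)$ be an open positroid variety which has width at most two, possibly after a cyclic shift of the coordinates. Then the CSM classes of $\Pi^\circ$ and of its closure are non-negative combinations of Schubert classes.
\end{thm}

\begin{proof}
The cyclic shift belongs to the connected group $\GL_n$, so it acts trivially on homology. We may thus assume that $\Pi^\circ=\Pi_{u,v}^\circ$ itself has width at most two. For $S\in\Pi^\circ$, the conditions defining $X_v^\circ$ and $X^{u,\circ}$ give
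\[
\rk_S\{j+1,\dots,n\}=\#\{i\le k:v(i)>j\},\qquad
k-\rk_S\{1,\dots,j\}=\#\{i\le k:u(i)>j\}.
\]
Hence the width equals $\max_j\omega_j(u,v;k,k)$. By functoriality,
\[
\csm(\Pi^\circ)=\pi_*\csm(R_{u,v}^\circ)=\sum_w\kappa_{u,v}^w\,[\pi(X_w)],
\]
where $w$ runs over the permutations with no descent other than $k$. The coefficients are non-negative by Theorem \ref{thm:width} with $l=k$.

Ranks can only drop under specialization. So the closure of $\Pi^\circ$ is a disjoint union of open positroid varieties of width at most two, and the second claim follows by additivity.
\end{proof}

The Schubert cells $X_\lambda^\circ$ and the opposite cells $X^{\mu,\circ}$ of $\Gr(k,n)$ are indexed by partitions in a $k\times(n-k)$ rectangle. The partition $\lambda$ corresponds to the subset $\{\lambda_r+k+1-r:1\le r\le k\}$.

\begin{cor}\label{cor:skew}
If the skew shape $\lambda/\mu$ contains no $3\times3$ square, then the CSM classes of $X_\lambda^\circ\cap X^{\mu,\circ}$ and of its closure are non-negative combinations of Schubert classes.
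\end{cor}

\begin{proof}
Each $\Pi_{u,v}^\circ$ lies in one Schubert cell and in one opposite cell. Hence $X_\lambda^\circ\cap X^{\mu,\circ}$ is a disjoint union of open positroid varieties. For each of them, $\omega_j(u,v;k,k)$ is the number of rows $r$ with $\mu_r<j-k+r\le\lambda_r$. This is the number of boxes of $\lambda/\mu$ on the diagonal of content $j-k$. A skew shape with three boxes on one diagonal contains a $3\times3$ square, so the width is at most two and Theorem \ref{thm:positroid} applies. The closure is the disjoint union of the cells $X_{\lambda'}^\circ\cap X^{\mu',\circ}$ with $\mu\subset\mu'\subset\lambda'\subset\lambda$, and these satisfy the same hypothesis.
\end{proof}

\begin{example}
The dense positroid stratum of $\Gr(2,5)$ has $u=12345$ and $v=45123$, and its dimension is $6$. We compute the coefficient of the $4$-dimensional Schubert variety $\Gr(2,4)$, for which $\sigma_w=x_1^2x_2^2$. First replace $(u,v)$ by $(us_1,vs_1)=(21345,54123)$. Then $\sD_{32}(x_1^2x_2^2)=x_1^2x_2$, and Example \ref{ex:small} gives
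\[
\kappa_{u,v}^w=\langle x_1^2x_2\rangle_{1234,\,4312}
=\langle x_1x_2\rangle_{213,\,321}+\langle x_1\rangle_{123,\,321}=1+1=2 .
\]
\end{example}

\subsection{Complete flag manifolds of classical type}
Let $G_n$ belong to any of the four classical series, with $n\ge2$. The variety $\Omega_n$ is $B$-stable. It contains $X_v^\circ$ if and only if
\begin{equation}\label{E:Omega}
v^{-1}(j)\in\{1,\dots,j+2\}\qquad\text{for }1\le j\le n-2,
\end{equation}
and otherwise it is disjoint from $X_v^\circ$.

\begin{thm}\label{thm:flags}
If $v\in W_n$ satisfies \eqref{E:Omega}, then $\kappa_{u,v}^w\ge0$ for all $u,w\in W_n$.
\end{thm}

\begin{proof}
We show by induction on $n$ that $\langle f\rangle_{u,v}\ge0$ for $f\in\cS_n$.

Let $n=2$. Every Schubert class other than the point class is pulled back from a point, from $\bP^1$, from $\bP^3$, or from a three-dimensional quadric. Hence every Schubert class, including the point class, is a positive multiple of a power of a dominant weight. The claim follows from Lemma \ref{lem:basic}(b).

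Let $n\ge3$ and $b=v^{-1}(1)$, so that $b\in\{1,2,3\}$. By Lemma \ref{lem:blocks}(a), we may assume that $u(a)=1$ with $1\le a\le b$. We check that $\bar v$ satisfies \eqref{E:Omega}. For $j\le n-3$, the entry $j+1$ of $v$ is in a position $p\le j+3$. The entry $j$ of $\bar v$ is then in position $p-1$ if $p>b$, and in position $p\le2$ if $p<b$. In both cases the position is at most $j+2$. The element $\bar vs_1$ also satisfies \eqref{E:Omega}, since $s_1$ preserves each set $\{1,\dots,j+2\}$.

If $b\le a+1$, we conclude by Theorem \ref{thm:delete}(a) and induction. Otherwise $(a,b)=(1,3)$. Then Theorem \ref{thm:delete}(b) gives \eqref{E:rec} with $a=1$ and $f_1,f_2,f_3\in\cS_{n-1}$, and the three terms are non-negative by induction.
\end{proof}

\begin{remark}\label{rmk:limit}
The hypotheses of Theorems \ref{thm:width} and \ref{thm:flags} serve only to ensure that $b-a\le2$ at each step. For $b-a=3$ new operators appear. For instance, the Chevalley formula and Lemma \ref{lem:blocks}(a) give
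\[
\sD_{41}(\sigma_{3142})=x_1\,\cT_1\cT_2\,(x_1+x_2),
\]
where two Schubert classes are separated by two Demazure-Lusztig operators. Proposition \ref{prop:cone} does not cover such operators. We do not know a larger cone of operators which is preserved by deletion and would prove the conjecture in general.
\end{remark}

\end{document}
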